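\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mon}{\mathcal{M}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Short proofs of the classification of primes modulo a congruence}
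\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Friedenberg and Mincheva proved two structure theorems for a congruence $E$ with a finite tropical basis on a toric semiring. (1) The primes containing $E$ are those defined by flags of cones in the variety of $E$. (2) If the points of this variety that lie off the toric boundary are dense in it, then the minimal primes over $E$ have trivial ideal-kernel. We give short, self-contained proofs of both theorems in their original generality. Each follows directly from one lemma, which rests on the fact that a real polynomial in a small $\eps>0$ has the sign of its lowest nonzero coefficient. The same lemma gives the strong Nullstellensatz for $E$.
\end{abstract}

\maketitle

\section{Introduction}

In tropical algebra one cannot subtract, so systems of equations are recorded by congruences. The motivating examples are the bend congruences of \cite{GG16}, whose quotients serve as coordinate semirings of tropical varieties. The role of prime ideals is taken by the prime congruences of \cite{JM18}, and one would like to read off the primes containing a congruence from its variety.

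Friedenberg and Mincheva achieve this in \cite{FM26} for congruences with a finite tropical basis. They classify the primes over such a congruence and then, by a much longer argument, prove a structure theorem for the minimal ones. The purpose of this paper is to give simple proofs of both results.

\subsection{Results}
Let $S$ be a sub-semifield of the tropical semifield $\T$ and let $\Mon$ be the toric monoid of a cone $\sigma\subseteq N_\R$. A congruence $E$ on $S[\Mon]$ has a variety $\wt V(E)\subseteq\R_{\geq0}\times N_\R(\sigma)$, and $E$ has a \emph{finite tropical basis} if finitely many of its pairs cut out this variety. Full definitions are in Section~\ref{sec:prelim}. The first result is the classification, which we prove as Theorem~\ref{thm:flags}.

\begin{theorem}[{\cite[Theorem 1.1]{FM26}}]\label{intro:flags}
Suppose that the congruence $E$ on $S[\Mon]$ has a finite tropical basis. A prime congruence $P$ contains $E$ if and only if $P=P_{\calC_\bullet}$ for some flag of cones $\calC_\bullet$ lying in $\wt V(E)$.
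\end{theorem}

The second is the structure theorem, which we prove as Theorem~\ref{thm:minimal}.

\begin{theorem}[{\cite[Theorem 1.3]{FM26}}]\label{intro:minimal}
Suppose that the congruence $E$ on $S[\Mon]$ has a finite tropical basis and that $\wt V(E)\cap(\R_{\geq0}\times N_\R)$ is dense in $\wt V(E)$. Then all minimal prime congruences of $S[\Mon]/E$ have trivial ideal-kernel.
\end{theorem}

Both come from Lemma~\ref{lem:key}. If a prime $P$ is given by a matrix with rows $w_0,\dots,w_k$, then on any finite set of polynomials it agrees with evaluation at the point $w_0+\eps w_1+\dots+\eps^kw_k$, once $\eps$ is small. For Theorem~\ref{intro:flags}, the partial sums of this expression generate the required flag. For Theorem~\ref{intro:minimal}, we use that an inclusion $Q\subseteq P$ asks only that $Q$ separate the pairs that $P$ separates. Separating finitely many pairs is an open condition on a point, so the point can be moved off the boundary, and a limit of such points gives $Q$.

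\subsection{Context in the literature}
The proof of Theorem~\ref{intro:flags} in \cite{FM26} attaches to a prime a filter of polyhedral sets, and relies on an earlier theorem of the same authors that describes this filter by neighborhoods of a flag. Their proof of Theorem~\ref{intro:minimal} combines Theorem~\ref{intro:flags} with seven auxiliary results on iterated initial forms, closures of cones, and subdivisions of projected fans. We need none of these. Our proof of Theorem~\ref{intro:minimal} does not use Theorem~\ref{intro:flags}, or even that $\wt V(E)$ is polyhedral. Besides the basic description of tropical toric varieties, the outside inputs to the two proofs are the existence of ultrafilters and H\"older's theorem on archimedean groups. The argument in \cite{FM26} has the merit of producing a matrix for $Q$. We recover such a matrix, without ultrafilters, in the supplementary Proposition~\ref{prop:matrix}.

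Among later works, Song \cite[Theorem 4.1]{Son26} makes the classification explicit for the congruence of a rational polyhedral set in the torus, with coefficients in $\T$. Tanaka \cite{Tan26} parametrizes primes by flags of linear subspaces, and Mereta \cite{Mer26} builds on \cite{FM26} to study congruences through B\'ezout domains. We know of no proof of either theorem in full generality other than the original one.

Our tools have well-known antecedents. The description of primes by matrices (Lemma~\ref{lem:matrix}) goes back to \cite{Rob85} and \cite{JM18}. It is background material in \cite{FM26}, and we prove it only for completeness. Replacing a term order by one weight vector on finitely many terms is standard in Gr\"obner theory \cite[Chapter 1]{Stu96}, and a reduction to primes with one row appears in \cite[Theorem 5.4]{JM18}. Lemma~\ref{lem:key} is a semiring version of the description of prime ideals of free abelian lattice-ordered groups by nested cones, due to Panti \cite{Pan99}; see \cite[Section 7]{CLS23} for a treatment using ultrapowers. Weighted partial sums of the rows also occur in \cite[Section 5]{FM26}. Finally, the limit argument adapts the classical construction of prime ideals in a ring of functions from ultrafilters, which is a form of compactness of the patch topology \cite{Hoc69}. What is new here is the way these tools are combined to prove the two theorems.

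\section{Preliminaries}\label{sec:prelim}

We follow the conventions of \cite{FM26}. Semirings are commutative and additively idempotent, and $a\leq b$ means $a+b=b$. The element of $\T=(\R\cup\{-\infty\},\max,+)$ given by $a\in\R$ is written $t^a$. The nonzero elements of $S$ are the $t^a$ with $a$ in a subgroup $\Gamma\subseteq\R$, which may be trivial.

\subsection{Congruences}
A \emph{congruence} on a semiring $A$ is an equivalence relation compatible with both operations. Its \emph{ideal-kernel} is the class of $0$, and is \emph{trivial} if it equals $\{0\}$. A proper congruence $P$ is \emph{prime} if $A/P$ is totally ordered and \emph{cancellative}, meaning that $hf=hg$ and $h\neq0$ imply $f=g$. We use $\leq_P$, $<_P$ and $\equiv_P$ to compare classes in $A/P$. The \emph{radical} $\sqrt E$ is the intersection of the primes that contain $E$.

\subsection{Tropical toric varieties and congruence varieties}
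Let $M$ and $N$ be dual lattices, let $\sigma\subseteq N_\R$ be a strongly convex rational polyhedral cone, and let $\Mon$ be the monoid of those $u\in M$ that are nonpositive on $\sigma$. The space $N_\R(\sigma)=\Hom(\Mon,\R\cup\{-\infty\})$ has the topology of pointwise convergence. It is the disjoint union of the strata $N_\R/\operatorname{span}\tau$, for $\tau$ a face of $\sigma$. A point $x$ of this stratum pairs in the usual way with $u\in\Mon\cap\tau^\perp$, and $\langle x,u\rangle=-\infty$ for all other $u\in\Mon$. The monoid $\Mon\cap\tau^\perp$ generates the group $M\cap\tau^\perp$. See \cite[Section 3]{Rab12} for background. We put
\[
W=\R_{\geq0}\times N_\R(\sigma),\qquad W_\tau=\R_{\geq0}\times(N_\R/\operatorname{span}\tau),\qquad W^\circ=\R_{\geq0}\times N_\R .
\]
Linear combinations of points of $W_\tau$ are taken in the vector space $\R\times(N_\R/\operatorname{span}\tau)$.

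A term $m=t^a\chi^u$ of $S[\Mon]$ defines the function $\wt m(r,x)=ra+\langle x,u\rangle$ on $W$. We count $0$ as a term of every polynomial, with $\wt 0=-\infty$. On each $W_\tau$, the function $\wt m$ is either linear or identically $-\infty$. For $f\in S[\Mon]$ let $\wt f$ be the maximum of $\wt m$ over the terms of $f$. Then $\wt f:W\to\R\cup\{-\infty\}$ is continuous, and it is finite on $W^\circ$ if $f\neq0$. For each $w\in W$ the map $f\mapsto\wt f(w)$ is a homomorphism to $\T$.

\begin{definition}
For a set $E$ of pairs of elements of $S[\Mon]$, let
\[
\wt V(E)=\{w\in W: \wt f(w)=\wt g(w)\text{ for all }(f,g)\in E\}.
\]
A \emph{finite tropical basis} of a congruence $E$ is a finite set $\calB\subseteq E$ with $\wt V(\calB)=\wt V(E)$.
\end{definition}

\subsection{Matrices and flags of cones}
A \emph{matrix} $\Theta$ consists of a face $\tau$ of $\sigma$ and a possibly empty list of \emph{rows} $w_0,\dots,w_k\in W_\tau$. For a term $m$, put
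\[
\Phi_\Theta(m)=\big(\wt m(w_0),\dots,\wt m(w_k)\big)\in\R^{k+1}
\]
if $\wt m$ is finite on $W_\tau$, and $\Phi_\Theta(m)=-\infty$ otherwise. Taking the lexicographic maximum over terms extends $\Phi_\Theta$ to a homomorphism from $S[\Mon]$ to the totally ordered semifield $\R^{k+1}_{\mathrm{lex}}\cup\{-\infty\}$. The pairs with equal images form a prime congruence $P_\Theta$. This prime is unchanged by \emph{downward row operations}, in which each row is replaced by a positive multiple of itself plus a linear combination of earlier rows, since these induce automorphisms of $\R^{k+1}_{\mathrm{lex}}$.

\begin{definition}
A \emph{flag of cones} $\calC_\bullet$ is a chain $\{0\}=\calC_{-1}\subset\calC_0\subset\dots\subset\calC_k$ of polyhedral cones in one $W_\tau$, each a face of the next, with $\dim\calC_j=j+1$. Its prime $P_{\calC_\bullet}$ is that of a matrix with rows $w_j\in\calC_j\setminus\calC_{j-1}$. Any two such matrices differ by downward row operations.
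\end{definition}

The following fact is known. The proof uses H\"older's theorem: a totally ordered abelian group with no nontrivial proper convex subgroup embeds in $\R$ as an ordered group \cite[Chapter IV]{Fuc63}.

\begin{lemma}\label{lem:matrix}
Every prime $P$ on $S[\Mon]$ is given by a matrix with linearly independent rows.
\end{lemma}

\begin{proof}
Send $u\in\Mon$ to $-\infty$ if $\chi^u\equiv_P0$, and to $0$ otherwise. Since $P$ is prime, this is a point of $N_\R(\sigma)$. If $\tau$ indexes its stratum, then $\chi^u\not\equiv_P0$ exactly when $u\in\tau^\perp$. So $(a,u)\mapsto t^a\chi^u$ induces a homomorphism $\ph$ from $G_0=\Gamma\oplus(M\cap\tau^\perp)$ to the totally ordered group of nonzero fractions of $S[\Mon]/P$. It is nondecreasing on $\Gamma$.

Suppose we have a subgroup $G_i\subseteq G_0$ that contains $\Gamma$ or meets it trivially, and that $\ph(G_i)\neq\{1\}$. The image of $G_i$ in $M$ is free, so $G_i=(G_i\cap\Gamma)\oplus F_i$, where $F_i$ projects injectively to $M$. Since $\Gamma$ is archimedean, $\ph(G_i)$ is generated as a convex subgroup of itself by finitely many elements. It therefore has a largest proper convex subgroup. H\"older's theorem, applied to the quotient, gives a nonzero homomorphism $\lambda_i:G_i\to\R$ such that $\lambda_i(g)>0$ implies $\ph(g)>1$. On $G_i\cap\Gamma$ the map $\lambda_i$ is nondecreasing, so it is multiplication by some $r_i\geq0$. Prescribing values on a basis of $F_i$, we find $w_i=(r_i,x_i)\in W_\tau$ that restricts to $\lambda_i$ on $G_i$. Put $G_{i+1}=\ker\lambda_i$. This group again contains $\Gamma$ or meets it trivially.

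The functional $w_i$ is nonzero on $G_i$, where $w_0,\dots,w_{i-1}$ vanish. So the $w_i$ are linearly independent, and the process ends with $\ph(G_{k+1})=\{1\}$ for some $k\geq-1$. By construction, $g\in G_0$ has $\ph(g)\geq1$ exactly when $(w_0(g),\dots,w_k(g))\geq_{\mathrm{lex}}0$. Thus $P$ and the prime of this matrix order the terms in the same way. They are equal because, modulo a prime, each polynomial equals its largest term.
\end{proof}

\section{Primes and flags of cones}

In this section we prove the classification. As in \cite{FM26}, one direction holds for all congruences.

\begin{theorem}\label{thm:flags}
Let $E$ be a congruence and $P$ a prime congruence on $S[\Mon]$.
\begin{enumerate}
\item If $P=P_{\calC_\bullet}$ for a flag of cones lying in $\wt V(E)$, then $E\subseteq P$.
\item If $E\subseteq P$ and $E$ has a finite tropical basis, then $P=P_{\calC_\bullet}$ for a flag of simplicial cones lying in $\wt V(E)$.
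\end{enumerate}
\end{theorem}

The idea is to tilt each row of a matrix toward the rows before it. This does not change the prime, but it makes the cone on the rows so thin that any given polynomial reduces to one term there. For a matrix with rows $w_0,\dots,w_k\in W_\tau$ and for $\eps>0$, put
\[
v_j(\eps)=w_0+\eps w_1+\dots+\eps^jw_j,\qquad
\calC_j(\eps)=\R_{\geq0}\,v_0(\eps)+\dots+\R_{\geq0}\,v_j(\eps).
\]
For $j=-1$ these are the origin of $W_\tau$ and the zero cone.

\begin{lemma}\label{lem:key}
Let $P$ be given by a matrix $\Theta$ with rows $w_0,\dots,w_k$, and let $f,g\in S[\Mon]$. The following hold for all sufficiently small $\eps>0$.
\begin{enumerate}
\item[(a)] If $(f,g)\in P$, then $\wt f=\wt g$ on $\calC_k(\eps)$.
\item[(b)] If $(f,g)\notin P$, then $\wt f(v_k(\eps))\neq\wt g(v_k(\eps))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $\eps>0$, a sum $c_0+c_1\eps+\dots+c_j\eps^j$ has the sign of its first nonzero coefficient, if there is one. Apply this to the vector $\Phi_\Theta(m')-\Phi_\Theta(m)$ and to its initial segments, as $m$ and $m'$ run over the finitely many terms of $f$ and $g$. For all small $\eps$ we get
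\begin{align*}
m\leq_Pm'&\implies \wt m(v_j(\eps))\leq\wt{m'}(v_j(\eps))\text{ for all }j\implies \wt m\leq\wt{m'}\text{ on }\calC_k(\eps),\\
m<_Pm'&\implies \wt m(v_k(\eps))<\wt{m'}(v_k(\eps)).
\end{align*}
(If $\Phi_\Theta(m)$ or $\Phi_\Theta(m')$ is $-\infty$, both lines hold trivially.) Let $m_f$ and $m_g$ be $P$-largest terms of $f$ and $g$, so that $f\equiv_Pm_f$ and $g\equiv_Pm_g$. By the first line, $\wt f=\wt{m_f}$ and $\wt g=\wt{m_g}$ on $\calC_k(\eps)$. Now compare $m_f$ with $m_g$. The first line gives (a) and the second gives (b).
\end{proof}

In particular, suppose that $E\subseteq P$ and that $E$ has a finite tropical basis $\calB$. Applying (a) to each pair in $\calB$ gives
\begin{equation}\label{eq:inside}
v_k(\eps)\in\calC_k(\eps)\subseteq\wt V(\calB)=\wt V(E)\qquad\text{for all small }\eps>0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:flags}]
(1) Choose rows $w_j\in\calC_j\setminus\calC_{j-1}$. For every $\eps>0$ the point $v_k(\eps)$ lies in $\calC_k\subseteq\wt V(E)$. So each pair in $E$ agrees at all these points, and lies in $P$ by Lemma~\ref{lem:key}(b).

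(2) Choose a matrix for $P$ with linearly independent rows $w_0,\dots,w_k$, and fix $\eps$ as in \eqref{eq:inside}. The $v_j(\eps)$ arise from the $w_j$ by downward row operations, so they are linearly independent and also define $P$. Hence $\calC_\bullet(\eps)$ is a flag of simplicial cones in $\wt V(E)$ whose prime is $P$.
\end{proof}

\begin{remark}\label{rmk:rows}
The proof of (1) shows that $E\subseteq P_\Theta$ whenever the cone generated by the rows of $\Theta$ lies in $\wt V(E)$. It is not enough that the rows themselves lie there, and the sentence following \cite[Theorem 1.1]{FM26} should be read accordingly. For example, let $E$ be the congruence on $S[x^{\pm1},y^{\pm1}]$ generated by identifying $1+x+y$ with each of $1+x$, $1+y$ and $x+y$. The rows $(0,-1,0)$ and $(0,0,-1)$ lie in $\wt V(E)$. Their prime $P$ has $x<_Py<_P1$, so it does not contain $(1+x+y,\,x+y)$.
\end{remark}

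\section{Nullstellensatz}

The Nullstellensatz of \cite{FM26} is deduced there from the classification and from the finitely generated case \cite[Theorem 5.4]{JM18}. Lemma~\ref{lem:key} gives it directly.

\begin{coro}\label{coro:null}
If $E$ has a finite tropical basis, then $\sqrt E=\{(f,g):\wt f=\wt g\text{ on }\wt V(E)\}$.
\end{coro}

\begin{proof}
Evaluation at a point of $\wt V(E)$ defines a prime containing $E$, so pairs in $\sqrt E$ agree on $\wt V(E)$. If $(f,g)\notin\sqrt E$, choose a prime $P\supseteq E$ with $(f,g)\notin P$, and a matrix for $P$. By \eqref{eq:inside} and Lemma~\ref{lem:key}(b), for small $\eps$ the functions $\wt f$ and $\wt g$ differ at $v_k(\eps)\in\wt V(E)$.
\end{proof}

By \cite[Theorem 3.9 and Proposition 5.2]{JM18}, a pair $(f,g)$ lies in $\sqrt E$ if and only if $\big((f+g)^i+h\big)(f,g)\in E$ for some $i\in\Z_{\geq0}$ and $h\in S[\Mon]$. This turns Corollary~\ref{coro:null} into the form stated in \cite[Theorem 1.2]{FM26}.

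\section{Minimal primes over a congruence}

For a congruence $E$ on $S[\Mon]$ we write $X=\wt V(E)\cap W^\circ$. We first illustrate how points of $X$ can produce a prime inside a given prime on the boundary.

\begin{example}
Let $E$ be generated by $(y,x^2)$ on $\T[x,y]$. The prime $P$ with the single row $(1,-\infty,-\infty)$ compares constant terms, and it contains $E$. The points $(1,-n,-2n)$ lie in $X$ and converge to this row. Let $Q$ consist of the pairs that agree at $(1,-n,-2n)$ for all large $n$. Then $E\subseteq Q$, and $Q\subseteq P$ by continuity. By Lemma~\ref{lem:key} with $\eps=1/n$, the congruence $Q$ is the prime with rows $(0,-1,-2)$ and $(1,0,0)$. Its ideal-kernel is trivial.
\end{example}

In general we replace ``for all large $n$'' by an ultrafilter on $X$.

\begin{theorem}\label{thm:minimal}
Suppose that $E$ has a finite tropical basis and that $X$ is dense in $\wt V(E)$. For each prime $P\supseteq E$ there is a prime $Q$ with trivial ideal-kernel such that $E\subseteq Q\subseteq P$. Consequently, all minimal prime congruences of $S[\Mon]/E$ have trivial ideal-kernel.
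\end{theorem}

\begin{proof}
Choose a matrix for $P$. For each pair $(f,g)\notin P$, consider the open set
\[
D(f,g)=\{w\in W:\wt f(w)\neq\wt g(w)\}.
\]
By Lemma~\ref{lem:key}(b) and \eqref{eq:inside}, a finite intersection of these sets contains the point $v_k(\eps)\in\wt V(E)$ for small $\eps$. By density it meets $X$. Hence there is an ultrafilter $\calU$ on $X$ that contains all the sets $D(f,g)\cap X$. Define
\[
Q=\{(f,g):\wt f=\wt g\text{ on some member of }\calU\}.
\]
This is a congruence because $\calU$ is a filter. It contains $E$ because $X\subseteq\wt V(E)$. It is contained in $P$ because, for $(f,g)\notin P$, every member of $\calU$ meets $D(f,g)$.

If $h\neq0$, then $\wt h$ is finite at every point of $X$. So $(h,0)\notin Q$, and $(hf,hg)\in Q$ implies $(f,g)\in Q$. Thus $Q$ is proper, its ideal-kernel is trivial, and its quotient is cancellative. For any $f$ and $g$, one of the subsets $\{\wt f\leq\wt g\}$ and $\{\wt g\leq\wt f\}$ of $X$ belongs to $\calU$, so the quotient is totally ordered. Therefore $Q$ is prime.

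Finally, the primes of $S[\Mon]/E$ correspond to the primes of $S[\Mon]$ containing $E$. If $P$ is minimal among these, then $P=Q$.
\end{proof}

This completes the proofs of Theorems~\ref{intro:flags} and~\ref{intro:minimal}. Cancellativity follows just as in \cite{FM26}.

\begin{coro}[{\cite[Theorem 1.4]{FM26}}]
Under the hypotheses of Theorem~\ref{thm:minimal}, the semiring $S[\Mon]/\sqrt E$ is cancellative.
\end{coro}

\begin{proof}
By the theorem, $\sqrt E$ is an intersection of primes with trivial ideal-kernel. A nonzero polynomial can be cancelled modulo each of them.
\end{proof}

\subsection{An explicit matrix}
Nothing above depends on this subsection. We show that $Q$ can also be given by a matrix of the shape found in \cite{FM26}: a direction pointing to the boundary, followed by lifts of rows defining $P$. The first step is a short proof of the part of \cite[Lemma 3.9]{OR13} that we need.

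\begin{prop}\label{prop:matrix}
In the setting of Theorem~\ref{thm:minimal}, let $P$ have rows $w_0,\dots,w_k\in W_\tau$ and let $\pi:W^\circ\to W_\tau$ be the projection. There are a polyhedral cone $L\subseteq X$, a number $\eps>0$, and points $z,y_0,\dots,y_k\in L$ such that
\[
\pi(z)=0,\qquad \wt{\chi^u}(z)<0\ \text{ for }u\in\Mon\setminus\tau^\perp,\qquad \pi(y_j)=v_j(\eps)\ \text{ for all }j.
\]
For any such choice, the matrix $\Theta'$ with rows $z,y_0,\dots,y_k$ defines a prime $Q$ with trivial ideal-kernel and $E\subseteq Q\subseteq P$.
\end{prop}

\begin{proof}
Sorting the points of $X$ by which terms are largest in the polynomials of a tropical basis writes $X$ as a finite union of polyhedral cones. By \eqref{eq:inside} and density, one of these cones, $L$, has $v_k(\eps)$ in its closure for arbitrarily small $\eps$. For such an $\eps$, take $z_n\in L$ with $z_n\to v_k(\eps)$. Let $U$ be the part of a finite generating set of $\Mon$ that lies outside $\tau^\perp$. Then $\pi(z_n)\to v_k(\eps)$, and $\wt{\chi^u}(z_n)\to-\infty$ for $u\in U$. The sets $\pi(L)$ and
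\[
K=\{(\pi(y),c): y\in L,\ c\in\R,\ \wt{\chi^u}(y)\leq-c\text{ for all }u\in U\}
\]
are linear images of polyhedral cones, so they are closed polyhedral cones. Hence $v_k(\eps)\in\pi(L)$. Also $K$ contains points $(\pi(z_n),c_n)$ with $c_n\to\infty$. Dividing by $c_n$ and passing to the limit gives $(0,1)\in K$, which provides $z$.

Let $\ell\geq0$ be one of finitely many linear inequalities defining $\pi(L)$. Since $\ell(v_k(\eps))\geq0$ for arbitrarily small $\eps$, we have $(\ell(w_0),\dots,\ell(w_k))\geq_{\mathrm{lex}}0$. So $\ell(v_j(\eps))\geq0$ for all $j$ and all small $\eps$. Thus for small $\eps$ every $v_j(\eps)$ has a lift $y_j\in L$.

The rows of $\Theta'$ lie in $W^\circ$, so $Q$ has trivial ideal-kernel. They lie in the cone $L\subseteq\wt V(E)$, so $E\subseteq Q$ by Remark~\ref{rmk:rows}. Let $\Theta$ be the matrix for $P$ with rows $v_j(\eps)$. If $f$ has a nonzero term with exponent in $\tau^\perp$, then $\Phi_{\Theta'}(f)=(0,\Phi_\Theta(f))$. Otherwise $\Phi_\Theta(f)=-\infty$, and $\Phi_{\Theta'}(f)$ is $-\infty$ or has a negative first entry. So $\Phi_{\Theta'}(f)$ determines $\Phi_\Theta(f)$, which means that $Q\subseteq P$.
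\end{proof}

\end{document}
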